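# A linear-algebra proof that Berkovich spaces are Fréchet–Urysohn

Claude

*Autonomous unpublished manuscript*

**Abstract.** Favre proved that, in the normalized generic fibre of the formal completion of a variety along a divisor, every point in the closure of a subset is the limit of a sequence from that subset. We give a one-page proof. Its key ingredient is that an intersection of subspaces of a finite-dimensional vector space is already the intersection of finitely many of them. With one additional determinant inequality, the same argument gives Poineau's extension to all Berkovich analytic spaces.

## 1. Introduction

A topological space is *Fréchet–Urysohn* if, for every subset $A$ and every $x\in\overline A$, some sequence of points of $A$ converges to $x$. This property passes to subspaces.

Let $X$ be a scheme of finite type over a field $k$, and let $D\subset X$ be an effective Cartier divisor. Write $]X[$ for the normalized generic fibre of the formal completion of $X$ along $D$. Its definition is recalled in §2.2.

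**Theorem 1.** *The space $]X[$ is Fréchet–Urysohn.*

For a normal variety $X$, this is the main theorem of Favre [F, Theorem A]. The difficulty is that, when $k$ is uncountable, points of $]X[$ need not have countable neighbourhood bases.

### Previous proofs

I know of two proofs in the literature.

* **Favre [F]** first proves an analogue for Riemann–Zariski spaces. He builds a tower of normalized blow-ups of valuation ideals and selects a compatible system of subvarieties in it. He then descends to a countable field and diagonalizes over "pro-divisors". Finally he transfers the result to $]X[$ through a continuous surjection.

* **Poineau [P]** proves the more general theorem that every Berkovich analytic space over a complete non-archimedean field is Fréchet–Urysohn. He descends points of a polydisc to a subfield of countable type, over which the polydisc is metrizable, and then lifts them back. The lifting rests on his theorem that every point over an algebraically closed field is universal. That theorem uses Shilov boundaries, graded reductions and a graded Nullstellensatz.

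### What is new

The contribution of this paper is the proof. It shows that Theorem 1 is a fact about seminorms on a vector space of countable dimension (Proposition 2), in which multiplication plays no role. It uses no birational geometry, no change of base field, no compactness and no structure theory of valuations. **The whole proof is §2**, which takes nothing from the literature except the definition of $]X[$.

Sections 3 and 4 are complements. Section 3 recovers Favre's results on sequential compactness and on Riemann–Zariski spaces. Section 4 extends Proposition 2 to every non-archimedean valued field and deduces Poineau's theorem. To my knowledge, the statements for arbitrary, not necessarily multiplicative, seminorms (Proposition 2 and Theorem 6) have not appeared before.

### Credit for ideas

We choose each term of the sequence close to the limit on a finite set determined by the earlier terms. This is the classical device in proofs of the Eberlein–Šmulian theorem and of Grothendieck's compactness criterion; see [G, Fl]. The subspaces we use are truncated intersections of valuation ideals, and valuation ideals also underlie [F]. Restricting valuations to finite-dimensional spaces of polynomials is a basic tool of Hrushovski and Loeser [HL]. The chain conditions we use are in the spirit of model-theoretic stability, which Ben Yaacov [BY] proved for algebraically closed metric valued fields. Section 4 uses bases that nearly extremize a determinant, as in Auerbach's lemma; see [BE] for determinants of non-archimedean norms.

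## 2. Proof of Theorem 1

### 2.1. Seminorms on a vector space

Let $V$ be a vector space over a field with a non-archimedean absolute value. A *seminorm* on $V$ is a function $x:V\to[0,\infty)$ such that
$$x(af)=|a|\,x(f),\qquad x(f+g)\le\max\{x(f),x(g)\}$$
for all scalars $a$ and all $f,g\in V$. Let $\mathcal N(V)$ be the set of seminorms on $V$, with the topology of pointwise convergence.

In this section the field $k$ carries the trivial absolute value. Thus, for every seminorm $x$ and every finite set $E\subset V$,
$$x(f)\le\max_{e\in E}x(e)\qquad\text{for all }f\in\operatorname{span}E, \tag{1}$$
where an empty maximum is $0$.

**Proposition 2.** *If $V$ has at most countable dimension over $k$, then $\mathcal N(V)$ is Fréchet–Urysohn.*

*Proof.* Write $V$ as the union of countably many finite-dimensional subspaces. Let $(U_j,q_j)_{j\ge1}$ list all pairs consisting of one of these subspaces and a positive rational number. For $S\subset\mathcal N(V)$, consider the subspace
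$$W_j(S)=\{f\in U_j:\ y(f)\le q_j\text{ for all }y\in S\}.$$
Fix a basis $B(W)$ of each finite-dimensional subspace $W\subset V$.

*The sequence.* Let $A\subset\mathcal N(V)$ and $x\in\overline A$. Put $x_0=x$. Given $x_0,\dots,x_{n-1}$, the set
$$F_n=\bigcup_{j\le n}\ \ \bigcup_{S\subset\{x_0,\dots,x_{n-1}\}}B(W_j(S))$$
is finite. So we can choose $x_n\in A$ with $|x_n(e)-x(e)|<1/n$ for all $e\in F_n$.

Let $S$ be any subset of $\{x_0,x_1,\dots\}$, **finite or infinite**, and let $j\ge 1$. Since $U_j$ is finite-dimensional, $W_j(S)=W_j(S')$ for some finite $S'\subset S$: take one that minimizes $\dim W_j(S')$. Hence $B(W_j(S))\subset F_n$ for all large $n$, and so
$$x_n(e)\to x(e)\qquad\text{for every }e\in B(W_j(S)). \tag{2}$$

*Convergence.* Let $f\in V$ and let $q>0$ be rational. Choose $j$ with $f\in U_j$ and $q_j=q$.

(a) Suppose that $x(f)\le q$. Then $f$ lies in the span of $E=B(W_j(\{x\}))$. By (1) and (2),
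$$\limsup_n x_n(f)\le\lim_n\,\max_{e\in E}x_n(e)=\max_{e\in E}x(e)\le q.$$

(b) Suppose that $x_n(f)\le q$ for all $n$ in an infinite set $I$. Then $f$ lies in the span of $E=B(W_j(\{x_n:n\in I\}))$. Each $e\in E$ satisfies $x_n(e)\le q$ for all $n\in I$, so $x(e)\le q$ by (2). By (1), $x(f)\le q$.

Since $q$ is arbitrary, (a) and (b) give
$$\limsup_n x_n(f)\le x(f)\le\liminf_n x_n(f).$$
Thus $x_n\to x$. ∎

### 2.2. Passing to $]X[$

We recall the definition of $]X[$ from [F, §1] and [T]. Cover $X$ by finitely many affine open sets $X_i=\operatorname{Spec}R_i$ on which $D$ has an equation $t_i$. Set
$$]X_i[\ =\{x\in\mathcal N(R_i):\ x\text{ is multiplicative},\ x\le1,\ x(t_i)=\exp(-1)\},$$
with the subspace topology. The *centre* of a point $x$ of this space is the prime ideal $\{f:x(f)<1\}\in X_i$. The space $]X[$ is obtained by gluing $]X_i[$ to $]X_j[$, for all $i,j$, along the sets of points whose centre lies in $X_i\cap X_j$.

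If $g_1,\dots,g_m\in R_i$ define $X_i\setminus X_j$, then the gluing locus in $]X_i[$ is $\{x:\max_l x(g_l)=1\}$. This set is closed, so each $]X_i[$ is a closed subspace of $]X[$.

*Proof of Theorem 1.* Let $A\subset\,]X[$ and $x\in\overline A$. The cover is finite, so $x$ lies in the closure of $A\,\cap\,]X_i[$ for some $i$. In particular $x\in\,]X_i[$. The finitely generated $k$-algebra $R_i$ has at most countable dimension. Proposition 2 therefore gives a sequence in $A\,\cap\,]X_i[$ that converges to $x$. ∎

*Remark.* The reduction to one chart is equally immediate for an open cover. So Proposition 2 also shows that the whole analytification $X^{\mathrm{an}}$ over the trivially valued field $k$ is Fréchet–Urysohn.

## 3. Two consequences

**Corollary 3** (cf. [F, Corollary A]). *The space $]X[$ is compact and sequentially compact.*

*Proof.* Each $]X_i[$ is closed in $[0,1]^{R_i}$. Hence $]X[$ is compact and its points are closed.

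Let $(y_n)$ be a sequence with no constant subsequence, and let $y$ be a cluster point of it. Then $y$ lies in the closure of $\{y_n:n\ge1\}\setminus\{y\}$. By Theorem 1, some sequence from this set converges to $y$. It takes each value only finitely often, because points are closed. It therefore has a subsequence that is also a subsequence of $(y_n)$. ∎

Next, let $L$ be a finitely generated field extension of $k$. Its *Riemann–Zariski space* $\mathfrak X$ is the set of valuation rings of $L$ that contain $k$. The sets $\{\mathcal O:F\subset\mathcal O\}$, for finite $F\subset L$, form a basis of its topology.

**Corollary 4** (cf. [F, Theorem 3.1]). *The space $\mathfrak X$ is Fréchet–Urysohn.*

*Proof.* Encode $\mathcal O\in\mathfrak X$ by the function $s_{\mathcal O}$ on $L$ that equals $0$ on the maximal ideal, $1$ on $\mathcal O^\times$, and $2$ outside $\mathcal O$. It is a seminorm on the $k$-vector space $L$. These functions form a closed subset of the compact space $\{0,1,2\}^L$, because they are characterized by conditions that each involve finitely many elements of $L$.

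Let $A\subset\mathfrak X$ and $\mathcal O\in\overline A$. Let $C$ be the closure of the image of $A$ in $\{0,1,2\}^L$. For every finite $F\subset\mathcal O$, the closed set $\{s\in C:s\le1\text{ on }F\}$ is nonempty. By compactness, $C$ contains some $s_{\mathcal O'}$ with $\mathcal O\subset\mathcal O'$. Let $v$ be the valuation of $\mathcal O'$.

Write $L=\operatorname{Frac}R$, where $R$ is a finitely generated $k$-algebra. Choose $H\subset R\setminus\{0\}$ containing exactly one element of each value in $v(R\setminus\{0\})$. Elements with distinct values are linearly independent over $k$, so $H$ is at most countable. Hence $V=\sum_{h\in H}h^{-1}R$ has at most countable dimension. By Proposition 2, there are $\mathcal O_n\in A$ such that $s_{\mathcal O_n}\to s_{\mathcal O'}$ pointwise on $V$.

Let $f=a/b\in\mathcal O$ with $a,b\in R$. Choose $h\in H$ with $v(h)=v(b)$. Then $a/h\in\mathcal O'$, and $b/h$ is a unit of $\mathcal O'$. Both elements lie in $V$, so the same two statements hold in $\mathcal O_n$ for all large $n$. For such $n$ we get $f\in\mathcal O_n$. Hence $\mathcal O_n\to\mathcal O$. ∎

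## 4. Arbitrary non-archimedean fields

Let $K$ be a field with any non-archimedean absolute value. The sublevel sets of a seminorm need no longer be subspaces, so we use volume in place of dimension.

Let $\|\cdot\|$ be the maximum norm on $K^d$. Call a seminorm $p$ on $K^d$ *proper* if $p\ge\varepsilon\|\cdot\|$ for some $\varepsilon>0$.

**Lemma 5.** *Let $c>1$.*

(i) *For every proper seminorm $p$ on $K^d$, there is a basis $B(p,c)$ such that every seminorm $y$ with $y\le p$ on $B(p,c)$ satisfies $y\le cp$ on $K^d$.*

(ii) *Let $p_1\le p_2\le\cdots$ be proper seminorms on $K^d$, all bounded above by one seminorm. Then there is an $m$ such that $p_n\le cp_m$ for all $n$.*

*Proof.* For a proper seminorm $p$, put
$$\operatorname{vol}p=\inf_{e}\frac{p(e_1)\cdots p(e_d)}{|\det e|},$$
where $e=(e_1,\dots,e_d)$ runs over the bases of $K^d$. This quantity is nondecreasing in $p$. It is positive because $|\det e|\le\|e_1\|\cdots\|e_d\|$. We claim that
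$$p\le p'\quad\Longrightarrow\quad p'\le\frac{\operatorname{vol}p'}{\operatorname{vol}p}\;p. \tag{3}$$

To see this, let $f\ne0$, let $e$ be a basis, and write $f=\sum a_le_l$. There is an index $i$ with $0<p'(f)\le|a_i|\,p'(e_i)$. Replacing $e_i$ by $f$ gives a basis with determinant $a_i\det e$. Therefore
$$\operatorname{vol}p\le\frac{p(f)\prod_{l\ne i}p(e_l)}{|a_i|\,|\det e|}\le\frac{p(f)}{p'(f)}\cdot\frac{\prod_l p'(e_l)}{|\det e|}.$$
Taking the infimum over $e$ proves (3).

(i) Let $B(p,c)$ be a basis $e$ with $\prod_l p(e_l)/|\det e|\le c\operatorname{vol}p$. If $y\le p$ on this basis, then $p'=\max(p,y)$ agrees with $p$ on it. Hence $\operatorname{vol}p'\le c\operatorname{vol}p$, and (3) gives $y\le p'\le cp$.

(ii) The sequence $\operatorname{vol}p_n$ is positive, nondecreasing and bounded. Choose $m$ with $\sup_n\operatorname{vol}p_n\le c\operatorname{vol}p_m$, and apply (3) to $p_m\le p_n$ for $n\ge m$. ∎

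**Theorem 6.** *If $V$ has at most countable dimension over $K$, then $\mathcal N(V)$ is Fréchet–Urysohn.*

*Proof.* Fix a basis of $V$ and let $\|\cdot\|$ be the corresponding maximum norm. Let $(U_j,q_j)_{j\ge1}$ list all pairs consisting of the span of finitely many basis vectors and a positive rational number. For finite $S\subset\mathcal N(V)$, define a proper seminorm on $U_j$ by
$$p_{j,S}(f)=\max\Big\{q_j\|f\|,\ \max_{y\in S}y(f)\Big\}.$$

Let $A\subset\mathcal N(V)$ and $x_0=x\in\overline A$. Choose $x_1,x_2,\dots\in A$ as in the proof of Proposition 2, with $B(p_{j,S},1+q_j)$ in place of $B(W_j(S))$. Then, for every $j$ and every finite $S\subset\{x_0,x_1,\dots\}$,
$$x_n\to x\quad\text{on }B(p_{j,S},1+q_j). \tag{4}$$

Let $f\in V$, let $q>0$ be rational, and put $c=1+q$. Choose $j$ with $f\in U_j$ and $q_j=q$.

(a) Put $p=p_{j,\{x\}}$. On $B(p,c)$ we have $x\le p<cp$. By (4), $x_n\le cp$ on $B(p,c)$ for all large $n$. Lemma 5(i), applied to $x_n/c$, gives $x_n\le c^2p$ on $U_j$ for these $n$. Hence
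$$\limsup_n x_n(f)\le c^2\max\{q\|f\|,x(f)\}.$$
It also follows that the restrictions of all the $x_n$ to $U_j$ are bounded above by one seminorm.

(b) Let $r>\liminf_n x_n(f)$, so that the set $I=\{n:x_n(f)\le r\}$ is infinite. Put $S_m=\{x_n:n\in I,\ n\le m\}$. By (a), Lemma 5(ii) applies to the sequence $(p_{j,S_m})_m$. It gives a term $p=p_{j,S_m}$ such that $x_n\le cp$ on $U_j$ for all $n\in I$. By (4), $x\le cp$ on $B(p,c)$. Lemma 5(i), applied to $x/c$, now gives
$$x(f)\le c^2p(f)\le c^2\max\{q\|f\|,r\}.$$

Let $q\to0$, and then let $r$ decrease to $\liminf_n x_n(f)$. We obtain $\limsup_n x_n(f)\le x(f)\le\liminf_n x_n(f)$. ∎

**Corollary 7** (Poineau [P]). *If $K$ is complete, every $K$-analytic space is Fréchet–Urysohn.*

*Proof.* A $K$-affinoid algebra $\mathcal A$ has a dense subspace $V$ of at most countable dimension, namely the image of a polynomial ring. Its spectrum $\mathcal M(\mathcal A)$ is compact [B1, Theorem 1.2.1]. The restriction map $\mathcal M(\mathcal A)\to\mathcal N(V)$ is continuous and injective, and its target is Hausdorff, so it is an embedding. By Theorem 6, affinoid spaces are Fréchet–Urysohn.

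By definition [B2, §§1.1–1.2], a point $x$ of a $K$-analytic space has a neighbourhood $Y_1\cup\dots\cup Y_m$, where the $Y_i$ are affinoid domains containing $x$. If $x\in\overline A$, then $x\in\overline{A\cap Y_i}$ for some $i$, and the affinoid case applies. ∎
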